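\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Finitary coding of measures of full dimension]
{Measures of full dimension on carpets and sponges with specification are finitarily Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the measure of full Hausdorff dimension on a compact invariant set of an expanding diagonal toral endomorphism. For certain carpets of finite type, Yayama proved that this measure is Bernoulli when it is Gibbs. We show that whenever the set is coded by a subshift with specification, in any dimension, the natural extension is \emph{finitarily} isomorphic to a Bernoulli shift. The same holds for every weighted equilibrium state of a Bowen potential and, up to a finite rotation, under weak specification. No compensation function or Gibbs property is needed. The theorem applies to measures that fail to have bounded distortion on every cylinder.
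\end{abstract}
\maketitle

\section{Introduction}
Suppose that a compact invariant set of an expanding map carries exactly one ergodic measure of full Hausdorff dimension. What is this measure as a dynamical system? Is its natural extension a Bernoulli shift? If so, can the isomorphism be made finitary, so that each symbol on either side is read from finitely many symbols on the other? We answer these questions for diagonal toral endomorphisms and sets coded by subshifts with specification. For the general problem see Gatzouras and Peres \cite{GP}.

For sets coded by a full shift the measure is a product measure, by work of Bedford, McMullen, and Kenyon and Peres (see \cite{KP}). Yayama \cite[Theorems 3.1 and 4.1]{Y1} studied planar sets coded by a mixing shift of finite type $X$, with projection $\pi:X\to Y$. She assumed that $Y$ has two symbols, that the symbol $1$ has a single preimage, and that the ratios $|\pi^{-1}[12^{n-1}1]|/|\pi^{-1}[12^n1]|$ have a prescribed limit. Using a saturated compensation function, she proved that the measure is unique, that it is exact under a further condition, and that it is Bernoulli if it is Gibbs.

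Uniqueness was extended in \cite{Ol,Y2}. Feng \cite{F} proved it in all dimensions under weak specification, within the weighted thermodynamic formalism of Barral and Feng \cite{BF}. Bernoulli theorems for the related subadditive equilibrium states are due to Piraino \cite{Pi}, Morris \cite{Mo}, and Call and Park \cite{CP}. These give measurable isomorphisms.

Finitary isomorphism is a much stronger conclusion. A weak Bernoulli process need not be a finitary factor of an independent process \cite{dJR}, and such a factor need not be finitarily Bernoulli \cite{Ga}. Positive results cover independent processes and mixing Markov chains (Keane and Smorodinsky \cite{KS1,KS2}), mixing renewal processes with exponential return times (Rudolph \cite{Ru}, see also \cite{Sp}), and processes that are finitarily dependent relative to a common factor (Meyerovitch and Spinka \cite{MS}). All of these processes have some exact conditional independence.

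In Section~\ref{part1} we state the main result, Theorem~\ref{main}: under specification, every weighted equilibrium state of a Bowen potential is finitarily Bernoulli. This removes the technical hypotheses from the mixing and Bernoulli statements of \cite{Y1} and strengthens their conclusion. Theorem~\ref{weak} extends it to the whole range of Feng's uniqueness theorem.

The difficulty is that an atypical stretch of a sequence can change the conditional law of a typical stretch arbitrarily far away (Example~\ref{ex}). In Section~\ref{part1} we bound this influence by a quantity that contracts along typical words. In Section~\ref{part2} we prove an isomorphism theorem over a common factor, in which one conditions only on selected intervals. In Section~\ref{proofmain} we construct a factor that identifies intervals whose influence stays bounded.

The alternating construction and the passage through two common factors follow the plan of \cite{KS1,KS2}. Relative finitary theorems in which a process is revealed in stages appear in \cite{MS}, and rare markers are used to regularize return times in \cite{AS,Sp}. Lemma~\ref{screen} is a relative form of an extremal argument of Bradley \cite{Br1}. Lemma~\ref{stray} was suggested by the transition classes of Allahbakhshi and Quas \cite{AQ}.

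\section{Background}
Subshifts and processes are two-sided and have finite alphabets, unless we say otherwise. The language of a subshift $X$ is $\LL=\bigcup_n\LL_n$. We say that $X$ has \emph{specification} if there is $p$ such that any $u,v\in\LL$ have a connecting word $z$ of length $p$ with $uzv\in\LL$. For \emph{weak specification} we require only $|z|\le p$.

In both cases $X$ has a \emph{synchronizing} word $s$, meaning that $us,sv\in\LL$ implies $usv\in\LL$ \cite{Be}. Indeed, one can take $s=uzv$, where $(u,v)$ has as few connecting words as possible. Every word containing $s$ is also synchronizing.

A function $f\in C(X)$ is a \emph{Bowen potential} if the oscillation of $S_nf=\sum_{i<n}f\circ\sigma^i$ on cylinders $[x_0\cdots x_{n-1}]$ is bounded uniformly in $n$. Let $X=X_1\to X_2\to\dots\to X_k$ be factor maps between subshifts, with compositions $\pi_j:X\to X_j$. Let $a_1>0$ and $a_2,\dots,a_k\ge0$. A \emph{weighted equilibrium state} is an invariant probability measure $\mu$ maximizing
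\begin{equation}\label{functional}
\int f\,d\mu+\sum_{j=1}^k a_jh(\pi_j\mu).
\end{equation}

\begin{theorem}\cite[Theorem 1.1]{F}\label{feng}
If $X$ has weak specification and $f$ is a Bowen potential, then the weighted equilibrium state is unique and ergodic.
\end{theorem}

Let $T=\operatorname{diag}(m_1,\dots,m_k)$ act on $\mathbb T^k$, where $m_1\ge\dots\ge m_k\ge2$ are integers. A subshift $X$ on the digits $\prod_j\{0,\dots,m_j-1\}$ codes the compact invariant set $K_X=\{\sum_{n\ge0}T^{-n-1}x_n:x\in X\}$. Let $\pi_j$ delete the first $j-1$ coordinates of each digit.

\begin{theorem}\cite{KP}\label{kp}
The image in $K_X$ of an ergodic measure on $X$ has Hausdorff dimension \eqref{functional}, with $f=0$, $a_1=1/\log m_1$ and $a_j=1/\log m_j-1/\log m_{j-1}$ for $j\geq2$. The maximum of these dimensions is $\dim_HK_X$.
\end{theorem}

An isomorphism of processes is \emph{finitary} if it restricts to a homeomorphism between sets of full measure. A process is \emph{finitarily Bernoulli} if it is finitarily isomorphic to an i.i.d.\ process. I.i.d.\ processes of equal entropy are finitarily isomorphic \cite{KS1}.

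For a stationary process, let $\psi^*(n)$ and $\psi'(n)$ be the supremum and infimum of $\PP(A\cap B)/(\PP(A)\PP(B))$, where $A$ depends on coordinates $\le0$ and $B$ on coordinates $\ge n$.

\begin{theorem}\cite{Br1}, \cite[Sections 2.5 and 4]{Br2}\label{bradley}
If $\psi^*(n)<\infty$ and $\psi'(n)>0$ for some $n$, then both sequences tend to $1$. That is, the process is $\psi$-mixing.
\end{theorem}

For probability vectors with the same support, put $d(p,q)=\max\log(p/q)-\min\log(p/q)$, and put $d=\infty$ if the supports differ. Balls for this metric are convex. The distance does not increase when we take marginals or condition both vectors on the same event. If $d(p,q)\le\eps$, then $e^{-\eps}q\le p\le e^{\eps}q$, which we write as $p=e^{\pm\eps}q$.

The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such factors.

\section{Main Result--Part 1}\label{part1}

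\noindent\textbf{\underline{Setting (A)}} Let $X$ be an infinite subshift with specification and $f$ a Bowen potential. Let $\pi_j$ and $a_j$ be as in \eqref{functional}, and let $\mu$ be the weighted equilibrium state.

\begin{theorem}\label{main}
In Setting (A), the process $(X,\sigma,\mu)$ is finitarily Bernoulli.
\end{theorem}

\begin{corollary}\label{sponge}
If $X$ has specification, then the natural extension of the measure of full dimension on $K_X$ is isomorphic to a Bernoulli shift, by a homeomorphism between sets of full measure.
\end{corollary}

\begin{remark}
By Shin's theorem \cite{Sh}, the equilibrium states of $\tau G\circ\pi$ in \cite{Y1} are the case $k=2$, $f=0$, $(a_1,a_2)=(1-\tau,\tau)$. So all of them are exact and have finitarily Bernoulli natural extensions, whether or not they are Gibbs.
\end{remark}

The rest of this section gives the estimates on $\mu$ that we need. The proof is completed in Section~\ref{proofmain}.

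\subsection{Loops}
After recoding and rescaling, all the factor maps are one-block maps and $\sum_ja_j=1$. A synchronizing word gives a periodic point. Since $X$ is infinite, we can choose a synchronizing word $s$ that does not occur in this point.

Call $t$ a \emph{junction} of $x\in X$ if $s$ starts at $t$. Add two bits to each letter $x_t$, recording whether $t$ and $t+1$ are junctions. A word of length $n$ then determines its junctions in $[0,n]$. Any word ending at a junction can be followed by any word beginning at one.

A \emph{loop} is a word that begins and ends at junctions. The empty word counts as a loop. The loops form a monoid $\Gamma=\bigcup_n\Gamma_n$, freely generated by the set $\mathcal E$ of \emph{excursions}, the nonempty loops with no interior junction. By the choice of $s$, the set $\mathcal E$ is infinite.

For a weight $\phi$ on $\Gamma$ and $S\subset\Gamma_n$, we write $\phi(S)=\sum_{x\in S}\phi(x)$ and $\av{H}_S=\sum_{x\in S}\phi(x)H(x)/\phi(S)$.

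\begin{proposition}\label{structure}
There are functions $\phi>0$, $K^\pm\ge1$ and $r\ge0$ on $\Gamma$, with $\phi=K^\pm=1$ on the empty loop, and constants $b\ge0$, $\gamma>0$ and $n_0$, with the following properties. Put $D(x)=1+\sum_z r(z)$, where $z$ runs over the loops that are prefixes or suffixes of $x$.
\begin{enumerate}
\item[(i)] $\phi(\Gamma_n)\asymp1$ for $n\ge n_0$. If $p_n=\phi/\phi(\Gamma_n)$ on $\Gamma_n$, then for every $u\in\LL$,
\[\mu(u)=\lim_{n\to\infty}\frac1n\sum_t p_n(u\text{ occurs at }t)>0.\]
\item[(ii)] $c\,(K^-(x)K^+(x'))^{-b}\le \phi(xx')/(\phi(x)\phi(x'))\le C$.
\item[(iii)] $K^+(xx')\le D(x)+r(x)K^+(x')$ and $K^-(x'x)\le D(x)+r(x)K^-(x')$.
\item[(iv)] $r(x)\le Ce^{C|x|}$, $\ \sum_{\Gamma_n}\phi r\le Ce^{-\gamma n}$, and $\phi(\mathcal E\cap\Gamma_n)\le Ce^{-\gamma n}$.
\end{enumerate}
\end{proposition}

By Jensen's inequality, (ii) implies that for nonempty $S\subset\Gamma_m$ and $S'\subset\Gamma_n$,
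\begin{equation}\label{jensen}
\phi(SS')\ge c\,\phi(S)\phi(S')\,(\av{K^-}_S\av{K^+}_{S'})^{-b}.
\end{equation}

\subsection{Proof of (i) and (ii)}
Let $F(u)=\sup_{[u]}S_{|u|}f$. For a probability vector $q$ on $\LL_n$, put $\Psi(q)=\sum qF+\sum_ja_jH(\pi_jq)$. For $E\subset\LL_n$ put
\[Z(E)=\exp\max\{\Psi(q):q(E)=1\},\qquad Z(\emptyset)=0.\]
Then $Z$ is monotone, and $e^{-Cn}\le Z(E)\le e^{Cn}$ for nonempty $E$. The bound for the entropy of a mixture gives $Z(E\cup E')\le Z(E)+Z(E')$. Subadditivity of entropy gives $Z(EE'\cap\LL)\le CZ(E)Z(E')$. Product vectors give $Z(EE')\ge cZ(E)Z(E')$ when $EE'\subset\LL$.

Thus $Z(\LL_n)$ is submultiplicative and $Z(\Gamma_n)$ is supermultiplicative, up to constants. Splitting $\LL_n$ according to the connecting words that complete a word to a loop gives $Z(\LL_n)\le CZ(\Gamma_{n+n_0})$ for a fixed $n_0$. So the two sequences have the same growth rate. After subtracting this rate from $f$, we have $Z(\LL_n)\asymp Z(\Gamma_n)\asymp1$ for $n\ge n_0$.

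Now \eqref{functional} is at most $0$ for every invariant measure. The standard proof of the variational principle, applied to each $\pi_j$, combines with Theorem~\ref{feng} to give the following.
\begin{equation}\label{limit}
\parbox{0.85\textwidth}{If $\frac1n\log Z(E_n)\to0$ along a sequence of $n$, then the shift averages of the maximizers on $E_n$ converge to $\mu$.}
\end{equation}

Let $A_j=a_1+\dots+a_j$, and let $\pi_{k+1}$ be constant. If $E$ lies in one fibre of $\pi_{j+1}$, then $\Psi(q)=A_jH(\pi_jq)+\sum_y\pi_jq(y)\Psi(q(\cdot\mid y))$ for $q$ on $E$. Hence
\begin{equation}\label{nested}
Z(E)^{1/A_j}=\sum_yZ(E\cap\pi_j^{-1}y)^{1/A_j},
\end{equation}
and the maximizer gives each fibre a mass proportional to its term. These are the nested sums of \cite{KP,BF,F}.

A \emph{$j$-mate} of a loop $x$ is a word $u\in\LL$ with $\pi_ju=\pi_jx$. Let $E_j(x)$ be the set of $j$-mates of $x$ in $E$. Let $N_j(x)$ be the value of $Z$ on the $j$-mates of $x$ that are loops. By \eqref{nested}, the maximizer on $\Gamma_n$ is $p_n=\phi/Z(\Gamma_n)$, where
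\[\phi(x)=e^{F(x)/a_1}\prod_{j=2}^kN_j(x)^{-b_j},\qquad b_j=\frac1{A_{j-1}}-\frac1{A_j}\ge0 .\]
With \eqref{limit}, this proves (i) except for positivity. Since $1/A_j\ge1$, Jensen's inequality and \eqref{nested}, applied at the levels $j,\dots,k$ in turn, give
\begin{equation}\label{mean}
\sum_{x\in\Gamma_n}\phi(x)\frac{Z(E_j(x))}{N_j(x)}\le Z(E)\qquad(E\subset\LL_n).
\end{equation}

Fix $j$ and let $\Pi=\pi_j\Gamma$. Call a word $u$ \emph{anchored} if there is a word $z$ with $\pi_jz\in\Pi$ such that $zu\in\LL$ and $zu$ begins at a junction. Put
\[K_j^+(x)=Z(\{\text{anchored $j$-mates of $x$ ending at a junction}\})/N_j(x).\]
Define $K_j^-$ by reversing time, and define $\widehat K_j$ using all $j$-mates. Let $K^\pm$ and $\widehat K$ be the maxima over $j$. Then $1\le K^\pm\le\widehat K$, and $\av{\widehat K}_{\Gamma_n}\le C$ by \eqref{mean}.

Cutting a loop that is a mate of $xx'$ at position $|x|$ gives the upper bound in
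\[cN_j(x)N_j(x')\le N_j(xx')\le CK^-(x)K^+(x')N_j(x)N_j(x'),\]
and concatenation gives the lower bound. This proves (ii) with $b=\sum b_j$. Cutting in two places and using Jensen's inequality, we can estimate $\phi(\Gamma_tx\Gamma_{t'})$ in the same way. We obtain
\begin{equation}\label{sandwich}
c\,\phi(x)\widehat K(x)^{-b}\le\mu(x)\le C\phi(x)\qquad(x\in\Gamma).
\end{equation}
Every word lies in a loop, so $\mu$ has full support.

\subsection{Proof of (iii) and (iv)}
Since $\mu$ charges junctions, \eqref{limit} shows that the words of length $n$ with no interior junction have $Z\le Ce^{-\gamma n}$ for some $\gamma>0$. By \eqref{mean} with $j=1$, we get $\phi(\mathcal E\cap\Gamma_n)\le Ce^{-\gamma n}$. Also, for small $\kappa>0$, the set $E^n\subset\LL_n$ of words with at most $\kappa n$ junctions satisfies
\begin{equation}\label{few}
Z(E^n)\le\sum_{q\le\kappa n}\binom nqC^{q+1}e^{-\gamma n}\longrightarrow0 .
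\end{equation}

Call an anchored word $u$ \emph{stray} if it has no junction $t$ with $\pi_j(u_{[0,t)})\in\Pi$. Put $\rho_j(x)=Z(\{\text{stray $j$-mates of }x\})/N_j(x)$.

\begin{lemma}\label{stray}
As $n\to\infty$, $\rho_j\to0$ in $p_n$-probability.
\end{lemma}
\begin{proof}
Let $x$ have law $p_n$ and let $y=\pi_jx$. Fix $R$ and $L$. Call a junction $i$ of $x$ \emph{regular} if $K^+(x_{[i,n)})\le L$. Call $t$ \emph{covered} if $[t-R,t]$ contains a regular junction. By the upper bound in (ii), the tail bound for excursions and Markov's inequality, a given $t$ is uncovered with probability at most $Ce^{-\gamma R/2}+C(R+1)/L$. For suitable $R$ and $L$, with probability as near $1$ as we like, at most $\kappa n/2$ times are therefore uncovered.

Call a word $y'$ \emph{completable} if $\pi_j(z)y'\in\Pi$ for some loop $z$. Choose such a loop $z(y')$ for each completable word of length at most $R$. Let $R'$ exceed all their lengths by $n_0$.

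Fix $t_0\le n$. An \emph{opportunity} is a regular junction $i$ for which there is $t\in[i,\min(i+R,t_0)]$ with $y_{[i,t)}$ completable and $y_{[t,t_0)}\in\Pi$. Take the least such $t$ and put $z=z(y_{[i,t)})$. All this is determined by $x'=x_{[i,n)}$. The opportunity \emph{succeeds} if $x_{[0,i)}$ ends with $z$. In that case $y_{[0,t_0)}\in\Pi$.

For $i\ge R'$, \eqref{jensen} gives $\phi(\Gamma_{i-|z|}z)\ge c$, and hence $\av{K^-}_{\Gamma_{i-|z|}z}\le C$. By \eqref{jensen} again, the conditional probability of success given $x'$ is
\[\phi(\Gamma_{i-|z|}zx')/\phi(\Gamma_ix')\ge c(R,L).\]
Read $x$ from right to left, testing an opportunity and then skipping $R'$ positions. This shows that the probability of at least $\kappa n/(2R+2)$ opportunities with no success is exponentially small. It remains so after summing over $t_0$.

Suppose now that at most $\kappa n/2$ times are uncovered and that $x$ has a stray mate $u\notin E^n$. Let $t_0$ be the last junction of $u$. Let $t$ be a covered junction of $u$, and let $i\in[t-R,t]$ be regular. Then $y_{[t,t_0)}\in\Pi$. Also $y_{[i,t)}$ is completable, because $u$ is anchored and $y_{[0,i)}\in\Pi$. So there are at least $\kappa n/(2R+2)$ opportunities. None succeeds, because $u$ is stray.

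Hence, with probability tending to $1$, every stray mate lies in $E^n$. The lemma follows from \eqref{mean} and \eqref{few}.
\end{proof}

Let $x$ be a nonempty loop. Let $uu'$ be an anchored $j$-mate of $xx'$ ending at a junction, with $|u|=|x|$. Both $u$ and $u'$ are anchored. The mates with $u$ stray contribute at most $C\rho_j(x)K^+(x')N_j(xx')$ to $Z$.

Every other such mate has a junction $t\le|x|$ with $\pi_j(x_{[0,t)})\in\Pi$. Replacing its first $t$ letters by a fixed loop with that image turns it into a loop. These mates therefore contribute at most $\sum_{t\le|x|}Ce^{Ct}N_j(xx')$. With $\rho=C\max_j\rho_j$, we obtain
\begin{equation}\label{rec}
K^+(xx')\le e^{C_1|x|}+\rho(x)K^+(x'),\qquad\rho(x)\le e^{C_1|x|}.
\end{equation}

Fix $0<\theta\le1/4$ with $\theta C_1\le\gamma/2$. Since $\rho\le C\widehat K$ has bounded mean, Lemma~\ref{stray} gives $\sum_{\Gamma_n}\phi\rho^{2\theta}\to0$. Let $\mathcal D_m$ be the set of loops of length at least $m$ whose last excursion starts before $m$. Then $\phi(\mathcal D_m\cap\Gamma_n)\le Ce^{-\gamma(n-m)}$. By the Cauchy--Schwarz inequality,
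\[\sum_{x\in\mathcal D_m}\phi(x)\rho(x)^\theta e^{|x|/m}\longrightarrow0\qquad(m\to\infty).\]
Fix $m>4/\gamma$ such that this sum is less than $1/(2C)$, with $C$ as in (ii).

Each loop factors uniquely as $x=x_1\cdots x_qx_*$ with $x_i\in\mathcal D_m$ and $|x_*|<m$. Put
\[r^+(x)=2e^{C_1m}\bigl(\rho(x_1)\cdots\rho(x_{q-1})e^{C_1|x_q|}\bigr)^\theta,\]
where the bracket is $1$ if $q=0$. Summing a geometric series in $q$ gives $\sum_{x\in\Gamma}\phi(x)r^+(x)e^{|x|/m}<\infty$. Iterating \eqref{rec} gives
\[K^+(xx')^\theta\le\sum_{i=1}^qr^+(x_1\cdots x_i)+r^+(x)K^+(x')^\theta .\]
Reversing time gives $r^-$, and we may use the same $\theta$. Put $r=r^++r^-$, replace $K^\pm$ by $(K^\pm)^\theta$ and $b$ by $b/\theta$, and decrease $\gamma$. This completes the proof of Proposition~\ref{structure}.\qed

\section{Main Result--Part 2}\label{part2}

\noindent\textbf{\underline{Setting (B)}} Let $\omega$ be an ergodic aperiodic process, some of whose words are called \emph{closed}. An interval $I$ is closed if $\omega_I$ is. A finite set is \emph{admissible} if it is a disjoint union of closed intervals. Assume that there is a set of positive measure, whose visit times we call \emph{cut times}, such that $[s,t)$ is closed whenever $s<t$ are cut times. Fix a closed word $g_0$ of positive probability, and call its occurrences \emph{zones}.

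Let $(\omega,x)$ be an ergodic process, and let $\alpha_\omega$ be the conditional law of $x$. We say that $x$ is \emph{screened} if the following two conditions hold almost surely.
\begin{enumerate}
\item[(B1)] For every $\eps>0$ there is an $\omega$-word of positive probability, an \emph{$\eps$-screen}, with the following property. Let $J$ be an interval, and let $R\subset J$ and $R'\subset\Z\setminus J$ be admissible. If the screen occurs in $J$ on both sides of $R$, then
\[d\bigl(\alpha_\omega(x_R\in\cdot\mid x_{R'}),\ \PP(x_R\in\cdot\mid\omega_J)\bigr)\le\eps.\]
\item[(B2)] There are a set $E$ of words and $c_0>0$ such that $c_0\le\alpha_\omega(x_I\in E\mid x_{R'})\le1-c_0$ for every zone $I$ and every admissible $R'$ disjoint from $I$.
\end{enumerate}

\begin{theorem}\label{relative}
In Setting (B), let $x$ and $y$ be screened, with the same entropy $h$ relative to $\omega$. Then $(\omega,x)$ and $(\omega,y)$ are finitarily isomorphic, by a map that preserves $\omega$.
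\end{theorem}

\subsection{Proof of Theorem \ref{relative}}
Write $\beta_\omega$ for the conditional law of $y$. A \emph{code} assigns to $\omega$ a family of disjoint intervals of bounded length, called \emph{blocks}. Each block $J$ carries an admissible set $R_J\subset J$ and a relation $\mathcal Z_J$ between $x_{R_J}$ and $y_{R_J}$. The assignment must commute with the shift and be determined by windows of $\omega$ of bounded length. Sites and zones that meet no block are \emph{free}. We require free cut times and free zones to have positive frequency.

A code is \emph{$\delta$-flexible} if the following holds for almost every $\omega$ and every block $J$. Let $\alpha$ be within $\delta$ of some $\alpha_\omega(x_{R_J}\in\cdot\mid x_{R'})$, and let $\beta$ be within $\delta$ of some $\beta_\omega(y_{R_J}\in\cdot\mid y_{R''})$, where $R'$ and $R''$ are admissible and disjoint from $J$. Then $\alpha$ and $\beta$ have a coupling supported on $\mathcal Z_J$.

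This property extends to finitely many blocks disjoint from $R'\cup R''$, and to laws on any finite set containing their sets $R_J$. We couple the sets $R_J$ one after another, each time conditioning on the coordinates already chosen. Then we fill in the remaining coordinates of $x$ and $y$ independently, from their conditional laws. We call this \emph{chaining}.

The code with no blocks is $1$-flexible. Given a $\delta$-flexible code, we refine it in three steps. Fix $\eps$ much smaller than $c_0\delta$, and then let $n$ be large.

\smallskip\noindent\emph{Step 1: placing new blocks.}
Choose $\kappa>0$ such that disjoint free zones occur with frequency greater than $\kappa$. Define $\tau$ by $e^{-2\tau}=(1-c_0/2)^\kappa$. Call $\omega$ \emph{suitable} if there are free sites $t_0,\dots,t_4$, lying at most $\sqrt n$ to the right of $0,2n,3n,4n,5n$ respectively, with these properties:
\begin{itemize}
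\item $H_1=[t_1,t_2)$ and $H_2=[t_2,t_3)$ are closed.
\item $[t_0,n)$ contains a free zone $I$, and $H_2$ contains at least $\kappa n$ disjoint free zones.
\item The $\eps$-screens for $x$ and $y$ occur in $[n,5n)$ on both sides of $H=H_1\cup H_2$.
\item Let $\alpha_0,\beta_0$ be the laws of $x_H,y_H$ given $\omega_{[n,5n)}$. Under these laws, each of the events $\alpha_0(x_{H_1})\le e^{-nh+\tau n/2}$ and $\beta_0(y_{H_1})\ge e^{-nh-\tau n/2}$ has probability at least $7/8$.
\end{itemize}
Suitability depends on a finite window. Its probability tends to $1$, as we see by taking the $t_i$ to be free cut times. The first three properties then follow from the ergodic theorem. The last follows from (B1) and the conditional Shannon--McMillan theorem, since $H_1$ lies between two fixed intervals of lengths $n\pm\sqrt n$.

Rokhlin's lemma, followed by approximation and removal of overlaps, gives a tower of height $12n$ and measure at least $1/2$ with clopen levels. Some level meets the suitable set in a set $U$ of measure at least $1/(48n)$. At each visit to $U$, place the corresponding translate of $J=[t_0,t_4)$, making all choices by a fixed rule.

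Each old block is inside a new block or disjoint from all of them. Each new block is followed by $6n$ sites that meet no new block. For large $n$, free cut times and free zones therefore keep positive frequency, by the ergodic theorem.

\smallskip\noindent\emph{Step 2: a coupling on $H$.}
Write $u=(u_1,u_2)$ and $v=(v_1,v_2)$ for values of $x$ and $y$ on $(H_1,H_2)$. By (B1), we may chain $\alpha_0$ and $\beta_0$ first on $H_1$ and then on $H_2$. This gives a coupling $Q_1(u_1,v_1)Q_2(u_2,v_2\mid u_1,v_1)$ that satisfies the old relations. The marginals of $Q_2$ are $\alpha_0(\cdot\mid u_1)$ and $\beta_0(\cdot\mid v_1)$. On the free zones of $H_2$, $x$ is filled in independently of $y$. So (B2) gives
\begin{equation}\label{spread}
Q_2(u_2,v_2\mid u_1,v_1)\le e^{-2\tau n}\beta_0(v_2\mid v_1).
\end{equation}

Call $(u_1,v_1)$ \emph{balanced} if $\alpha_0(u_1)\le e^{\tau n}\beta_0(v_1)$. Balanced pairs have $Q_1$-mass at least $3/4$. Put $P_u=Q_1(\cdot\mid u_1)$. Let $G_0$ be the set of $u$ for which $P_u$ gives balanced pairs mass at least $1/2$, so that $\alpha_0(G_0)\ge1/2$. For $u\in G_0$, let $P'_u\le2P_u$ be $P_u$ conditioned on being balanced.

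Choose random probability vectors $W_u$, independently for different $u$. For $u\notin G_0$ let $W_u=P_u$. For $u\in G_0$ toss a fair coin. On heads, let $W_u$ be the point mass at a sample $\Phi(u)$ from $P_u'$. On tails, let $W_u=2P_u-P'_u$. Let $G$ be the set of $u$ that received heads, and put
\[Q(u,v)=\alpha_0(u_1)W_u(v_1)Q_2(u_2,v_2\mid u_1,v_1).\]
The first marginal of $Q$ is $\alpha_0$, its expectation is $Q_1Q_2$, and it satisfies the old relations.

By \eqref{spread}, we have $Q(u,v)\le2e^{-\tau n}\beta_0(v)$ in every case. By Chernoff's inequality, $\sum_uQ(u,v)$ differs from $\beta_0(v)$ by more than $\eps\beta_0(v)$ with probability at most $2\exp(-\eps^2e^{\tau n}/6)$. There are only exponentially many $v$. Also $\alpha_0(G)$ has mean at least $1/4$, so it is at least $1/8$ with probability at least $1/7$.

We can therefore fix an outcome for which $\alpha_0(G)\ge1/8$ and the second marginal of $Q$ lies between $(1-\eps)\beta_0$ and $(1+\eps)\beta_0$. These properties involve only a finite window of $\omega$. We make one choice for each window of positive probability.

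Let $R_J$ be the union of $I$, $H$, and the sets $R_{J'}$ of the old blocks $J'\subset J\setminus H$. Let $\mathcal Z_J$ consist of all old relations inside $J$, together with the rule
\begin{equation}\label{rule}
x_I\in E\ \text{ and }\ x_H\in G\quad\Longrightarrow\quad y_{H_1}=\Phi(x_H).
\end{equation}
The new code consists of the new blocks and the old blocks outside them.

\smallskip\noindent\emph{Step 3: the new code is $\eps$-flexible.}
Let $\alpha,\beta$ be laws on $R_J$ as in the definition, and put $p=\alpha(x_I\in E)\le1-c_0/2$. Let $\alpha_1$ and $\alpha_2$ be the laws of $x_H$ under $\alpha$, given $x_I\in E$ and $x_I\notin E$ respectively. By (B1), both are within $2\eps$ of $\alpha_0$, and the marginal $\beta_H$ is within $2\eps$ of $\beta_0$.

On the event $x_I\in E$, use the coupling $Q(u,v)\alpha_1(u)/\alpha_0(u)$. Its second marginal is $\beta_1=(1+O(\eps))\beta_0$, pointwise. Hence
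\[\beta_2=\frac{\beta_H-p\beta_1}{1-p}=(1+O(\eps/c_0))\beta_0\]
is a probability vector. By the choice of $\eps$, we may chain $\alpha_2$ and $\beta_2$. We use that coupling on the event $x_I\notin E$, where \eqref{rule} imposes nothing.

We have now coupled $x_{I\cup H}$ with $y_H$, with the correct marginals. Since $I\cup H$ and $H$ are admissible, we can condition on these coordinates and chain the old blocks in $J\setminus H$. The result is supported on $\mathcal Z_J$.

\smallskip\noindent\emph{Step 4: the limit.}
Repeat the refinement with $n\to\infty$, exchanging the roles of $x$ and $y$ each time. Relations are never removed. By chaining and compactness, for almost every $\omega$ there is a coupling of $\alpha_\omega$ and $\beta_\omega$ that satisfies all of them.

Given $\omega$, the hypothesis of \eqref{rule} has probability at least $c_0e^{-\eps}/8$. So at every other stage, \eqref{rule} prescribes $y_{[-n/4,n/4]}$ with probability at least a constant independent of the stage. The set of $(\omega,x)$ for which every coordinate of $y$ is prescribed at some stage therefore has positive measure. It is invariant, so it has full measure. The same holds with $x$ and $y$ exchanged.

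The couplings are thus supported on the graph of a bijection that commutes with the shift. Each prescription uses a finite window, so this bijection and its inverse are finitary.\qed

\subsection{Existence of screens}
The next lemma obtains (B1) from a bound that has no decay in it.

Let $P$ be a stationary measure on $\mathcal B^\Z$, with $\mathcal B$ countable, such that $P(uv)\asymp P(u)P(v)>0$ for all words $u,v$. Let $\ell:\mathcal B\to\Lambda$ be a finite-to-one surjection. Write $u\sim u'$ if $\ell u=\ell u'$. Inside a probability, a $\Lambda$-word stands for the union of its preimages.

\begin{lemma}\label{screen}
For every $\eps>0$ there is a $\Lambda$-word $g$ such that, for all $\mathcal B$-words $U,V$ and $u\sim u'$,
\[\frac{P(UgugV)}{P(Ugu'gV)}=e^{\pm\eps}\frac{P(gug)}{P(gu'g)}.\]
\end{lemma}
\begin{proof}
Let $\xi$ have law $P$, and let $m=\ell\xi$. The letters $y$ and $z$, with or without decorations, denote independent left and right half-sequences with their natural laws. The restriction of $P$ to a cylinder $[u]$ has a density $p(y,u,z)\asymp P(u)$ with respect to the product of these laws. For $u\sim u'$ put $L_{u,u'}(y,z)=\log(p(y,u,z)/p(y,u',z))$. Then $L_{UuV,Uu'V}(y,z)=L_{u,u'}(yU,Vz)$. The numbers
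\begin{align*}
\Delta_-&=\sup_{u\sim u'}\esssup\,[L_{u,u'}(y,z)-L_{u,u'}(y',z)],\\
\Delta_+&=\sup_{u\sim u'}\esssup\,[L_{u,u'}(y,z)-L_{u,u'}(y,z')]
\end{align*}
are finite.

For a $\Lambda$-word $g$, let $\mathcal K(g)$ be the closed convex hull of the essential range of $p(y,\cdot,z)/p(y,g,z)$. This is a set of laws on $\ell^{-1}g$. It contains the conditional law given any event outside the word.

\smallskip\noindent\emph{Step 1: for almost every $m$ and every finite interval $I$, the marginals on $I$ of $\mathcal K(m_{[-n,n]})$ shrink to $P(\xi_I\in\cdot\mid m)$.}

These sets of marginals decrease with $n$. Fix a word $u_0$ on $I$ and put $J_n=[-n,n]$. Choose $Q_n\in\mathcal K(m_{J_n})$ maximizing the probability of $u_0$. The functions
\[h_n(\xi)=Q_n(\xi_{J_n})/P(\xi_{J_n}\mid m_{J_n},\xi_{\Z\setminus J_n})\]
are uniformly bounded above and below. By Mazur's lemma, convex combinations of their tails converge almost surely to some $h$. We have $\mathbb E(h\mid m)=1$ and $\mathbb E(h1_{\{\xi_I=u_0\}}\mid m)=\lim Q_n(u_0)$. Only finitely many $u_0$ lie over $m_I$, so it suffices to show that $h=1$.

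For words $B\sim B'$ on any fixed interval, almost surely
\begin{equation}\label{extremal}
\begin{split}
\log\frac{h(yBz)}{h(yB'z)}+L_{B,B'}(y,z)&\le\esssup L_{B,B'}\\
&\le L_{B,B'}(y',z')+\Delta_-+\Delta_+ .
\end{split}
\end{equation}
Indeed, the first inequality is a linear condition on $h$, and it holds for $h_n$ when $n$ is large.

Fix $u\sim u'$ on a given interval, and also $a\sim a'$ and $v\sim v'$. Let $s_i$, for $i=1,2$, consist of the first $n$ letters of $z_i$ followed by the last $n$ letters of $y_i$. Apply \eqref{extremal} to $B=as_1us_2v$ and $B'=a's_1u's_2v'$, keeping $u$ in place. We have
\[L_{B,B'}(y,z)=L_{a,a'}(y,s_1us_2vz)+L_{u,u'}(ya's_1,s_2vz)+L_{v,v'}(ya's_1u's_2,z).\]
As $n\to\infty$, all the arguments converge coordinatewise, and their laws have uniformly bounded densities. Approximation by cylinder functions shows that the values converge in probability. The terms $L_{u,u'}$ cancel in the limit, and we get
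\begin{multline*}
\log\frac{h(y_1uz_2)}{h(y_1u'z_2)}+[L_{a,a'}(y,z_1)-L_{a,a'}(y',z_1)]\\
+[L_{v,v'}(y_2,z)-L_{v,v'}(y_2,z')]\le\Delta_-+\Delta_+ .
\end{multline*}
The three terms are independent. Taking suprema in the last two gives $h(y_1uz_2)\le h(y_1u'z_2)$. By symmetry, $h$ is unchanged by finite changes of $\xi$ that preserve $m$.

Let $A$ be an event with this invariance. The hypothesis on $P$ gives $P(A\cap A'\mid m)\ge cP(A\mid m)P(A'\mid m)$ for cylinders $A'$, and hence for all events $A'$. Taking $A'=A^c$ shows that $A$ depends only on $m$. So $h=1$.

\smallskip\noindent\emph{Step 2: construction of $g$.}
Choose $a\sim a'$ and a typical triple $(y,y',z)$ with $L_{a,a'}(y,z)-L_{a,a'}(y',z)>\Delta_--\eps$. Let $m=\ell(yaz)$ and $m'=\ell(y'az)$. Take long suffixes $v,v'$ of $y,y'$, and append a long prefix of $z$ to both $a$ and $a'$. By martingale convergence, we can arrange that
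\begin{equation}\label{cross}
\frac{P(va\mid m)\,P(v'a'\mid m')}{P(va'\mid m)\,P(v'a\mid m')}>e^{\Delta_--\eps}.
\end{equation}
Write $g_-=m_{[-n,n]}=g_1\ell(va)g_2$ and $g'=m'_{[-n,n]}=g_1'\ell(v'a)g_2$. By Step 1, for large $n$, all laws in $\mathcal K(g_-)$ and $\mathcal K(g')$ reproduce the corresponding probabilities in \eqref{cross} up to factors $e^{\pm\eps}$.

Now let $y,y',z$ be random again. By the definition of $\Delta_-$, for $B\sim B'$ and any $U,U'$,
\[p(y,UB,z)\,p(y',U'B',z)\le e^{\Delta_-}p(y,UB',z)\,p(y',U'B,z).\]
Given $u\sim u'$, sum this over $U\in g_1v$, $U'\in g_1'v'$, $B\in ag_2u$ and $B'\in a'g_2u'$. Using \eqref{cross}, we obtain
\[\frac{p(y,g_-u,z)}{p(y,g_-u',z)}\le e^{5\eps}\frac{p(y',g'u,z)}{p(y',g'u',z)}.\]
The same holds with $u$ and $u'$ exchanged. So changing $y$ alters the left side by a factor of at most $e^{10\eps}$. By summation, this remains true when a $\Lambda$-word is appended to $u$ and $u'$.

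Reversing time gives a word $g_+$. The ratio $p(y,g_-ug_+,z)/p(y,g_-u'g_+,z)$ then varies by a factor of at most $e^{20\eps}$. Taking marginals and averaging over $y$ and $z$ shows that $g=g_-g_+$ works, with $20\eps$ in place of $\eps$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}
We use the notation of Proposition~\ref{structure}. Note that $r\le D$, that $K^\pm\le2D$, and that $\av D_{\Gamma_n}\le C$.

\subsection{Markers}
By (i) and (iv), there is a nonempty loop $v$ with $r(v)\le1/2$. By (iii),
\begin{equation}\label{pad}
K^+(v^Mx)\le2D(v)+2^{-M}K^+(x),
\end{equation}
and similarly for $K^-$. Choose distinct excursions $e_1,e_2$ that do not occur in $v$. The \emph{marker} is $w=e_1v^{2M}$, where $M$ will be large. Two occurrences of $w$ cannot overlap. Until $M$ is fixed, all constants are independent of $M$.

Let $W_n$ be the set of loops of length $n$ that do not contain $w$. Put $z_n=\phi(W_n)$ and $t_0=n_0+|e_2|$.

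\begin{lemma}\label{avoid}
For large $M$, all $m,n\ge t_0$ and all $0\le t\le n$,
\[z_{n-t}\le Ce^{\gamma t/2}z_n,\quad\av D_{W_n}\le C,\quad\av r_{W_n}\le Ce^{-\gamma n/2},\quad z_{m+n}\asymp z_mz_n .\]
\end{lemma}
\begin{proof}
Let $z_n^*=\max_{0\le t\le n}e^{-\gamma t/2}z_{n-t}$. Cutting off a prefix or suffix and using (ii) and (iv) gives $\sum_{W_n}\phi D\le Cz_n^*$. Cutting out one excursion gives $z_{n+1}^*\le Cz_n^*$ and $z_{m+n}\le Cz_m^*z_n^*$.

Since $W_me_2W_n\subset W_{m+n+|e_2|}$, properties (ii) and (iii) and Jensen's inequality give
\begin{equation}\label{glue}
z_{m+n+|e_2|}\ge c\,z_mz_n\,(\av D_{W_m}\av D_{W_n})^{-2b}.
\end{equation}
Call $m$ a \emph{record} if $z_m=z_m^*$. Then $0$ is a record, and $\av D_{W_m}\le C$ at every record. Also $W_n=\Gamma_n$ for $n<|w|$. So \eqref{glue} gives $z_{m+t}\ge c_1z_m$ for every record $m$ and $t_0\le t\le|w|$.

Choose $t_1\ge t_0$ with $c_1>e^{-\gamma t_1/2}$, and let $|w|>2t_1$. Then each record is followed by another within $t_1$ steps. For $n\ge t_0$, the last record $m\le n-t_0$ therefore gives
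\[z_n\ge c_1z_m\ge c_1z^*_{n-t_0}\ge cz_n^*.\]
The first three estimates follow, and the fourth follows using \eqref{glue}.
\end{proof}

\subsection{Labels}
Let $\eta>0$ be small. It will be chosen before $M$, and we indicate when a constant depends on it. Choose an excursion $e_3\ne e_2$ that does not occur in $w$ and satisfies $e^{-\gamma|e_3|/2}\le\eta$. For a large $n_1=n_1(\eta)$ and $n\ge n_1$, put
\[W_n^1=\{x\in W_n:\ D(x)\le1/\eta,\ r(x)\le e^{-\gamma n/4},\ x\text{ does not begin with }e_3\}.\]
Put $W_n^1=\emptyset$ for $n<n_1$, and $W_n^0=W_n\setminus W_n^1$. Lemma~\ref{avoid} and \eqref{jensen} give
\begin{equation}\label{marks}
c(\eta)z_n\le\phi(W_n^0)\le C\eta z_n\qquad(n\ge n_1).
\end{equation}
The lower bound comes from the loops that begin with $e_3$. It ensures that $\av D_{W_n^i}\le C(\eta)$ for every nonempty $W_n^i$. Thus learning that a loop lies in $W_n^0$ does not make it likely that $D$ is very large.

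Cut a $\mu$-typical point after the prefix $e_1v^M$ of each marker. The resulting words are \emph{bricks} $B=v^Mxe_1v^M$, with $x\in W_n^i$ for some $n$ and $i$. The \emph{label} of $B$ is $\ell(B)=(n,i)$. Let $P$ be the law of the induced process of bricks, which is stationary and ergodic.

By (ii), (iii) and \eqref{pad},
\begin{equation}\label{brick}
c\,D(x)^{-2b}\le\frac{\phi(B)}{\phi(v^M)^2\phi(x)}\le C .
\end{equation}
With $\eps=C2^{-M}$, we also have
\begin{equation}\label{brickrec}
K^+(Bx')\le2D(v)+\eps\,[D(x)+r(x)K^+(x')],
\end{equation}
and the same bound for $K^-$.

Choose $C_2$ such that $D+r\le e^{C_2(n+1)}$ on $\Gamma_n$, and put
\[\chi(n,1)=-\gamma n/4,\qquad\chi(n,0)=C_2(n+1),\qquad D_1=2D(v)+1.\]
If $\eps\le\eta$, then \eqref{brickrec} gives
\begin{equation}\label{chirec}
K^+(Bx')\le D_1+\eps e^{\chi(\ell(B))}K^+(x').
\end{equation}

Call a word of labels \emph{closed} if the sum of $\chi$ over each of its prefixes and suffixes is at most $0$. A \emph{piece} is either a label, regarded as a set of bricks, or a single word of bricks whose label word is closed. A \emph{string} is a product of pieces.

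\begin{lemma}\label{strings}
If $M$ is large in terms of $\eta$, then for all strings $S,S'$,
\[P(S)\asymp\phi(S),\qquad P(SS')\asymp P(S)P(S').\]
The constants are independent of $\eta$ and $M$.
\end{lemma}
\begin{proof}
Every piece $S$ carries a function $H$ with $\av H_S\le C(\eta)$ such that
\[K^+(ux')\le2D_1+\eps H(u)K^+(x')\qquad(u\in S),\]
and likewise for $K^-$. For a label, take $H=2D(x)$ and use \eqref{brickrec}, \eqref{brick} and Jensen's inequality. For a word of bricks, take $H=1$ and iterate \eqref{chirec}.

For large $M$ this gives $\av{K^\pm}_S\le3D_1$. Suppose that $V\subset\Gamma_t$ satisfies $\av{K^+}_V\le3D_1$. By \eqref{jensen}, $\phi(SV)\asymp\phi(S)\phi(V)$. Therefore
\[\av{K^+}_{SV}\le2D_1+C\eps\av H_S\av{K^+}_V\le3D_1\]
for large $M$. By induction, $\av{K^+}_{SV}\le3D_1$ for every string $S$. Taking $V$ to consist of the empty loop, and reversing time, gives $\av{K^\pm}_S\le3D_1$ for every string. Hence $\phi(SS')\asymp\phi(S)\phi(S')$.

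Now take $U=\Gamma_te_1v^M$ and $V=v^M\Gamma_{t'}$, with $t,t'\ge n_0$. By \eqref{pad} and \eqref{jensen}, both have $\phi$-mass comparable to $\phi(v^M)$, and $\av{K^-}_U$ and $\av{K^+}_V$ are at most $3D_1$. So $\phi(USV)\asymp\phi(v^M)^2\phi(S)$. By (i),
\[\mu(e_1v^MSv^M)\asymp\phi(v^M)^2\phi(S).\]
The empty string gives $\mu(w)\asymp\phi(v^M)^2$. Since $P(S)=\mu(e_1v^MSv^M)/\mu(w)$, the lemma follows.
\end{proof}

By the lemma and \eqref{brick}, $P(n,0)+P(n,1)\asymp\phi(v^M)^2z_n$. For $n\ge n_1$, \eqref{marks} shows that $(n,0)$ has at most a fraction $C\eta$ of this mass. Fix $\eta$ so small that this fraction is below $1/2$ and the conditional mean of $\chi$ given $n$ is at most $-\gamma n/8$, for all $n\ge n_1$.

Since $z_n\asymp1$ for $n_0\le n<|w|$, the probability that $n<n_1$ tends to $0$ as $M\to\infty$. The function $\chi$ is integrable by Kac's formula. We can therefore fix $M$ so large that Lemma~\ref{strings} holds and $\int\chi\,dP<0$. From now on, constants may depend on $\eta$ and $M$.

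\subsection{The common factor}
Put $\zeta_t=i$ if a brick with label $(n,i)$ starts at $t$, and $\zeta_t=*$ otherwise. Let $\omega_t=(\zeta_t,\zeta_{t+1})$. This is a finitary factor of $(X,\mu)$, so $x\mapsto(\omega,x)$ is a finitary isomorphism.

\begin{lemma}\label{base}
The process $\omega$ is $\psi$-mixing.
\end{lemma}
\begin{proof}
Lemma~\ref{avoid} gives $z_n\asymp\lambda^n$ for some $\lambda>0$ and all $n\ge t_0$. Hence $P(n,i)\le C\lambda^n$ always, and $P(n,i)\asymp\lambda^n$ for $n\ge n_1$ and both values of $i$. In particular $\lambda<1$.

Suppose that a $\zeta$-word $u$ spells the complete labels $l_1,\dots,l_q$ and has $p$ further letters at its two ends. Summing over the incomplete labels and using Lemma~\ref{strings} gives $\PP(u)\asymp\lambda^pP(l_1\cdots l_q)$. Also $\PP(*^p)\asymp\lambda^p$. With $L=n_1+|w|$, it follows that
\[\PP(uu')\le C\,\PP(u)\PP(u'),\qquad\PP(u*^Lu')\ge c\,\PP(u)\PP(u').\]
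Now apply Theorem~\ref{bradley}.
\end{proof}

Call an $\omega$-word closed if it spells complete bricks and their label word is closed.

\begin{lemma}\label{verify}
The process $\omega$ satisfies Setting (B), and $x$ is screened.
\end{lemma}
\begin{proof}
Since $\int\chi\,dP<0$, with positive probability all forward sums of $\chi$ from a given brick boundary are at most $0$. The same holds for backward sums. By Lemma~\ref{strings}, both hold together with positive probability. We take these boundaries as cut times.

The three rearrangements of $e_2e_2e_3$ lie in the same $W_n$, so some label $l$ has two bricks. For large $n'$, the word $(n',1)\,l\,(n',1)$ is closed. We take it as $g_0$. By Lemma~\ref{strings}, each word of bricks over $g_0$ has conditional probability bounded below, given any strings on its two sides. Martingale convergence gives (B2).

For (B1), let $\mathcal B$ be the alphabet consisting of all nonempty label words, together with all nonempty brick words whose label word is closed. Give a letter $S\in\mathcal B$ with $q$ bricks the weight $\nu(S)=2^{-q-1}$ if its label word is closed, and $\nu(S)=2^{-q}$ otherwise. Then
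\[P^*(S_1,\dots,S_n)=\nu(S_1)\cdots\nu(S_n)\,P(S_1\cdots S_n)\]
is consistent on both sides, so it defines a stationary measure on $\mathcal B^\Z$.

By Lemma~\ref{strings}, we can apply Lemma~\ref{screen} to $P^*$. We use the map that identifies brick words having the same label word, and identifies nothing else. The weights $\nu$ cancel in the ratios. We obtain a label word $g$ such that the law of $x_R$, for admissible $R$ between two occurrences of $g$, changes by a factor $e^{\pm\eps}$ when we condition on any strings outside.

Letting these strings grow gives the same bound for $\alpha_\omega(x_R\in\cdot\mid x_{R'})$. Averaging gives it for $\PP(x_R\in\cdot\mid\omega_J)$. Since $\eps$ is arbitrary here, (B1) follows.
\end{proof}

\subsection{Conclusion}
By (B2), $h(\mu)>h(\omega)$. Let $\mathbf b_1,\mathbf b_2,\mathbf b_3$ be i.i.d.\ processes, independent of each other and of $\omega$, with
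\[h(\mathbf b_1)=h(\mathbf b_2)=\tfrac12(h(\mu)-h(\omega)),\qquad h(\mathbf b_3)=h(\omega)+h(\mathbf b_2).\]
The process $(\mathbf b_1,\mathbf b_2)$ is screened over $\omega$. By Lemma~\ref{verify} and Theorem~\ref{relative}, $(X,\mu)$ is finitarily isomorphic to $(\omega,\mathbf b_1,\mathbf b_2)$.

Now take $\mathbf b_1$ as the base in Setting (B), with every word closed. The process $(\omega,\mathbf b_2)$ satisfies (B1) by Lemma~\ref{base}. It satisfies (B2) with a set $E$ that depends only on $\mathbf b_2$. By Theorem~\ref{relative}, $(\omega,\mathbf b_1,\mathbf b_2)$ is finitarily isomorphic to the i.i.d.\ process $(\mathbf b_1,\mathbf b_3)$. This proves Theorem~\ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{sponge}]
If $X$ is finite, it is a single point and there is nothing to prove. Otherwise, by Theorem~\ref{kp}, the measure of full dimension is the image of a measure $\mu$ in Setting (A). The coding from $X$ to the inverse limit of $(K_X,T)$ is continuous.

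Two sequences with the same image can differ in a coordinate of $\mathbb T^k$ only if their digits in that coordinate are eventually constant. If these digits are eventually constant on a set of positive measure, then they are constant on all of $X$, by ergodicity and full support. So almost every fibre is a single point. By compactness, the coding is a homeomorphism on the union of these fibres. Now apply Theorem~\ref{main}.
\end{proof}

\section{An example for Theorem \ref{main}}
The following carpet shows that the unbounded factors $K^\pm$ cannot be avoided by choosing a better synchronizing word.

\begin{example}\label{ex}
There is a subshift $X$ with specification, for $T=\operatorname{diag}(6,3)$, whose measure of full dimension satisfies
\[\sup\frac{\mu(uwv)\,\mu(u'wv')}{\mu(uwv')\,\mu(u'wv)}=\infty\qquad\text{for every }w\in\LL .\]
The supremum is over $u,u',v,v'$ for which all four words are in $\LL$.
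\end{example}

Over each of the symbols $0,1,2$ put two \emph{plain} letters. Put one \emph{hidden} letter over $0$, one over $1$, and four over $2$. Let $\pi$ be the projection. List the words over $\{0,1,2\}$ that begin and end with $0$ as $y^{(1)},y^{(2)},\dots$, each appearing infinitely often. Put $Y_L=0^L2^Ly^{(L)}0^L$.

Whenever $0tj$ is a subword of $Y_L$, with $j\in\{0,1\}$ and $t$ containing the displayed run $2^L$, put $\delta(t)=1-j$. This is consistent, because $t$ determines $L$ and its own position. Put $\delta=0$ on all other words.

Define $X$ by two rules. A plain letter over $2$ is never adjacent to a hidden letter. A hidden run over $t$, between plain letters over $i$ and $j$, requires $i+j\equiv\delta(t)\pmod2$. Every word can be extended by a plain letter on each side, so $X$ has specification. We take a plain letter over $0$ as the synchronizing word $s$.

In this case \eqref{sandwich} says that, for some $\lambda>0$ and every loop $x$,
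\[c\,\lambda^{|x|}\,\#\{\text{mates of }x\}^{-a_2}\le\mu(x)\le C\lambda^{|x|}\,\#\{\text{mates of $x$ that are loops}\}^{-a_2}.\]
Let $n_L\ge2^L$ be the number of words over $0^L$ with plain ends. Replacing hidden runs at the ends by plain letters shows that there are at most $Cn_L$ words over $0^L$ in all.

We may assume that $w$ begins and ends with $s$. Take $L$ with $y^{(L)}=\pi w$. Let $u,u',v,v'$ be plain words over $0^L2^L$, $0^L$, $0^L$ and $10^L$ respectively, with $u$ and $u'$ beginning with $s$. Constants may now depend on $w$.

In a mate of $uwv$, the run $2^L$ is either all plain or all hidden. In the second case, the choice of $\delta$ forces the hidden run to reach an end of the word. So $uwv$ has at most $C(2^Ln_L^2+4^Ln_L)\le C2^Ln_L^2$ mates.

In a mate of $uwv'$, the hidden run may stop just before $v'$. This gives at least $c\,4^Ln_L^2$ mates that are loops. For $u'wv$ and $u'wv'$, both counts are comparable to $n_L^2$. After appending $s$ to $v$ and $v'$, the ratio is therefore at least $c\,2^{a_2L}$, which is unbounded.

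\section{An extension of Theorem \ref{main}}
\begin{theorem}\label{weak}
Let $X$ have weak specification, and let $f$ be a Bowen potential. Then the weighted equilibrium state is finitarily isomorphic to the product of a Bernoulli shift and a rotation on finitely many points.
\end{theorem}
\begin{proof}
We may assume that $X$ is infinite. Define loops as before, and let $q$ be the greatest common divisor of their lengths. Let $X^0$ be the closure of the set of concatenations of loops with junctions in $q\Z$. Then $X=\bigcup_{i<q}\sigma^iX^0$.

Let $u$ be a word of $(X^0,\sigma^q)$. Some word $zu$ begins at a junction, with $q$ dividing $|z|$. Weak specification gives a word $v$ of bounded length such that $zuv$ is a loop. It then gives a word $z'$ of bounded length such that $z'uv$ is a loop. Both $|v|$ and $|z'|$ are multiples of $q$. There are loops of every large length divisible by $q$, so $(X^0,\sigma^q)$ has specification.

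Let $\mu^0$ be its weighted equilibrium state for $S_qf$. Every ergodic measure on $X$ is the average of the shifts of a $\sigma^q$-invariant measure on $X^0$, and this averaging divides \eqref{functional} by $q$. Hence $\mu=\frac1q\sum_{i<q}\sigma^i\mu^0$.

The index $i$ can be read from any junction. By Theorem~\ref{main} and \cite{KS1}, $\mu^0$ is finitarily isomorphic to the $q$th power of a Bernoulli shift. The tower of height $q$ over that power is the required product.
\end{proof}

\section{Problems}
\emph{Question 1.} Our construction gives no estimate for the coding radius. Which of its moments can be made finite when $f=0$?

\smallskip
\emph{Question 2.} Our isomorphism does not respect the projection of a carpet to the vertical axis. For which carpets is $\mu$ finitarily isomorphic, over that projection, to the product of $\pi\mu$ and a Bernoulli shift?

\end{document}
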